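\documentclass{amsart}
\usepackage{amssymb}

\title{Eventual Schur positivity and Schur log-concavity in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schur positivity, Schur log-concavity, tensor products, semisimple Lie algebras, wonderful compactification}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\begin{abstract}
A conjecture of Lam-Postnikov-Pylyavskyy, extended to all types by
Chari-Fourier-Sagaki, predicts that $V_\lambda\otimes V_\mu$ embeds in
$V_{\lambda'}\otimes V_{\mu'}$ when the weights $\lambda',\mu'$ have the same sum as
$\lambda,\mu$ and are at least as close to each other along every root. For every
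semisimple Lie algebra, we show that the embedding exists after both sides are tensored
with a high power of $V_\rho$. If $\lambda+\mu$ is regular, it also exists after both
sides are raised to any sufficiently high tensor power. The conjecture itself is not
settled. The proof is uniform and rests on an inequality for subspaces of irreducible
modules.
\end{abstract}

\maketitle

\section{Schur positivity conjectures in arbitrary type}
\label{sec:intro}

Let $\g$ be a complex semisimple Lie algebra with Cartan subalgebra $\h$, simple roots
$\alpha_1,\dots,\alpha_r$, root lattice $Q$, weight lattice $\Lambda$, and Weyl group
$W$. Let $\rho$ be the half-sum of the positive roots. We write $\sigma\leq\nu$ if
$\nu-\sigma$ is a sum of simple roots. All modules are finite-dimensional. The
irreducible module with highest weight $\lambda$ is $V_\lambda$, and its character is
$\chi_\lambda\in\Z[\Lambda]$. A dominant weight is {\it regular\/} if it lies on no wall
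of the dominant chamber. We write $f\geq_s g$ if $f-g$ is a nonnegative combination of
the $\chi_\lambda$. In type~$A$ this is Schur positivity.

Okounkov conjectured that Schur functions depend log-concavely on the shape, and Lam,
Postnikov, and Pylyavskyy~\cite{LPP} proved it. The statement makes sense for any $\g$.

\begin{conjecture}
\label{conj:Oko}
{\rm Okounkov~\cite{Oko} in type $A$} \
If $\lambda$, $\mu$, and $\frac{\lambda+\mu}{2}$ are dominant weights, then
$(\chi_{\frac{\lambda+\mu}{2}})^2\geq_s\chi_\lambda\,\chi_\mu$.
\end{conjecture}

The same three authors proposed a stronger inequality in type $A$, which was recorded by
Dobrovolska and Pylyavskyy~\cite{DP}. Chari, Fourier, and Sagaki~\cite{CFS} formulated
it for all types.

\begin{conjecture}
\label{conj:CFS}
{\rm Lam-Postnikov-Pylyavskyy, see~\cite{DP}; Chari-Fourier-Sagaki~\cite{CFS}} \
Let $\lambda,\mu,\lambda',\mu'$ be dominant weights such that
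\begin{equation}
\label{eq:hyp}
\lambda'+\mu'=\lambda+\mu
\quad\text{and}\quad
|\langle\lambda'-\mu',\alpha^\vee\rangle|\leq|\langle\lambda-\mu,\alpha^\vee\rangle|
\text{ for all roots }\alpha.
\end{equation}
Then $\chi_{\lambda'}\,\chi_{\mu'}\geq_s\chi_\lambda\,\chi_\mu$.
\end{conjecture}

Speyer~\cite{Spe} recently proved Conjecture~\ref{conj:CFS} in type $A$, and Le and
Nguyen~\cite{LN} extended his theorem to skew shapes. These proofs use hives, and the
proof in~\cite{LPP} uses Jacobi-Trudi matrices. Neither tool is available for a general
$\g$. In arbitrary type, \cite{CFS} proves the inequality between the dimensions of the
two sides, and proves the conjecture for multiples of a minuscule weight. Fourier and
Hernandez~\cite{FH} proved an analogue for Kirillov-Reshetikhin modules. Log-concavity
of multiplicities in the limit of large weights is discussed in~\cite{Oko2}.

Our main result holds for every $\g$, including the exceptional algebras.

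\begin{theorem}
\label{th:main}
Let $\lambda,\mu,\lambda',\mu'$ be dominant weights satisfying~\eqref{eq:hyp}, and let
$D=\chi_{\lambda'}\chi_{\mu'}-\chi_\lambda\chi_\mu$.
\begin{enumerate}
\item[(a)] For every regular dominant weight $\gamma$, we have
$\chi_\gamma^N\,D\geq_s0$ for all large $N$.
\item[(b)] If $\lambda+\mu$ is regular, then
$(\chi_{\lambda'}\chi_{\mu'})^N\geq_s(\chi_\lambda\chi_\mu)^N$ for all large $N$.
\item[(c)] Either $D=0$, or $D(\exp x)>0$ for every $x\in\h$ on which the roots are real.
\item[(d)] If $\nu$ is maximal among the weights for which $\chi_\nu$ occurs in $D$,
then the coefficient of $\chi_\nu$ is positive.
\end{enumerate}
\end{theorem}

This falls short of Conjecture~\ref{conj:CFS}, which is (a) with $N=0$. Our exponent $N$
depends on the weights. The dimension inequality of~\cite{CFS} is the case $x=0$ of~(c).
In Section~\ref{sec:proofs} we prove the theorem, together with a version for any number
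of factors.

All four parts come from one relation. Put $y_i:=e^{-\alpha_i}$. A {\it multiplier\/} is
a polynomial in $y_1,\dots,y_r$ with nonnegative integer coefficients and nonzero
constant term. For $f,g\in\Z[\Lambda]$, we write $f\succeq g$ if there is a multiplier
$u$ such that every monomial $e^\sigma$ has a nonnegative coefficient in $u\,(f-g)$.

The key step is the following theorem. It says that an equivariant multiplication between
irreducible modules never decreases the fraction of the character that a subspace
occupies.

\begin{theorem}
\label{th:key}
Let $V$ and $V'$ be irreducible $\g$-modules, let $L$ be any $\g$-module, and let
$m:L\otimes V\to V'$ be a nonzero homomorphism. If $U\subseteq V$ and $U'\subseteq V'$
are $\h$-stable subspaces with $m(L\otimes U)\subseteq U'$, then
$$
\ch V\cdot\ch U'\succeq\ch V'\cdot\ch U.
$$
\end{theorem}

Our use of this theorem is modelled on a lemma of Petridis~\cite{Pet} about sumsets: if
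no nonempty subset of $X$ grows by a smaller factor than $X$ when $A$ is added to it,
then $|X|\,|X+A+B|\leq|X+A|\,|X+B|$ for all $B$. Here irreducibility takes the place of
the minimality of $X$.

\section{Background}

This section recalls results of Parthasarathy-Ranga Rao-Varadarajan~\cite{PRV} and
De~Concini-Procesi~\cite{DCP}. We then use the latter to pass from $\succeq$ to $\geq_s$.

\subsection{Extremal components}

Let $E_i,F_i,H_i$ be the Chevalley generators of $\g$, and let $L[\sigma]$ be the weight
space of weight $\sigma$ in a module $L$.

\begin{theorem}
\label{th:PRV}
{\rm Parthasarathy-Ranga Rao-Varadarajan~\cite{PRV}} \
The multiplicity of $V_\nu$ in $V_\mu\otimes L$ is the dimension of
$$
\{v\in L[\nu-\mu]\mid E_i^{\langle\mu,\alpha_i^\vee\rangle+1}v=0\text{ for all }i\}.
$$
\end{theorem}

For $a\in\Lambda$, let $L_a$ be the irreducible module whose highest weight lies in $Wa$.

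\begin{corollary}
\label{cor:PRV}
If $\mu$ and $\mu+a$ are dominant, then $V_{\mu+a}$ is a quotient of $V_\mu\otimes L_a$.
\end{corollary}

\begin{proof}
A vector of extremal weight $a$ lies at one end of its $\alpha_i$-string. It is therefore
killed by $E_i^{k+1}$ whenever $k\geq\max(0,-\langle a,\alpha_i^\vee\rangle)$. By
assumption, $k=\langle\mu,\alpha_i^\vee\rangle$ satisfies this inequality.
\end{proof}

\subsection{Constituents of high tensor powers}

Let $G$ be the simply connected group with Lie algebra $\g$, and let
$M_\sigma\subset\C[G]$ be the span of the matrix coefficients of $V_\sigma$. Let $Y$ be
the wonderful compactification of the adjoint group.

\begin{theorem}
\label{th:DCP}
{\rm De~Concini-Procesi~\cite{DCP}, see also~\cite[Chapter~6]{BK}} \
There are line bundles $\mathcal L_\nu$ on $Y$, for $\nu\in\Lambda$, with
$\mathcal L_\nu\otimes\mathcal L_{\nu'}=\mathcal L_{\nu+\nu'}$ and with the following
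properties. Pullback to $G$ identifies $H^0(Y,\mathcal L_\nu)$ with the sum of the
$M_\sigma$ over all dominant $\sigma\leq\nu$, compatibly with products. If $\nu$ is
dominant, then $M_\nu$ generates $\mathcal L_\nu$. If $\nu$ is also regular, then $M_\nu$
defines a closed embedding of $Y$ in a projective space.
\end{theorem}

\begin{corollary}
\label{cor:support}
Let $\nu$ and $\gamma$ be dominant weights, with $\gamma$ regular. For all large $k$, the
product $\chi_\nu\chi_\gamma^k$ contains $\chi_\sigma$ for every dominant
$\sigma\leq\nu+k\gamma$.
\end{corollary}

\begin{proof}
Let $\iota:Y\to\mathbb P$ be the embedding given by $M_\gamma$. The map of sheaves
$M_\nu\otimes\mathcal O_{\mathbb P}\to\iota_*\mathcal L_\nu$ is onto. By Serre's
vanishing theorem, so is
$$
M_\nu\otimes\mathrm{Sym}^kM_\gamma\longrightarrow H^0(Y,\mathcal L_{\nu+k\gamma})
$$
for large $k$. Its image consists of matrix coefficients of
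$V_\nu\otimes V_\gamma^{\otimes k}$ and contains $M_\sigma$.
\end{proof}

\subsection{Replacing a multiplier by a tensor power}

A product of multipliers is a multiplier. Hence the set $\{f\mid f\succeq0\}$ is closed
under sums and products. In particular, $\succeq$ is transitive, and inequalities between
characters can be multiplied. A factor $e^\sigma u$, where $u$ is a multiplier, can be
cancelled from both sides of $\succeq$. Every product of irreducible characters is such a
factor. We use these rules without comment.

The next argument is in the spirit of Handelman's work~\cite{Han} on eventual positivity
and order units.

\begin{theorem}
\label{th:cancel}
Let $D\in\Z[\Lambda]$ be $W$-invariant with $D\succeq0$. Let $\gamma$ be a regular
dominant weight, and let $P\geq_s\chi_\gamma$ be a character all of whose weights are
$\leq\gamma$. Then $P^ND\geq_s0$ for all large $N$. Moreover, if $\nu$ is maximal among
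the weights for which $\chi_\nu$ occurs in $D$, then its coefficient is positive.
\end{theorem}

\begin{proof}
Choose a multiplier $u=\sum u_\beta\,e^{-\beta}$ with $uD=\sum d_\sigma e^\sigma$ and all
$d_\sigma\geq0$. Choose $n$ so large that the weights $n\gamma-\beta$ and
$n\gamma+\sigma$ are dominant for all $\beta$ and $\sigma$ that occur in these sums. The
linear operator
$$
e^\tau\longmapsto
\frac{\sum_{w\in W}(-1)^{l(w)}e^{w(\tau+\rho)}}{\sum_{w\in W}(-1)^{l(w)}e^{w\rho}}
$$
commutes with multiplication by $D$ and sends $e^\tau$ to $\chi_\tau$ for dominant
$\tau$. Apply it to $e^{n\gamma}u$ and to $e^{n\gamma}uD$. We obtain
$$
C:=\sum u_\beta\,\chi_{n\gamma-\beta}\geq_s0
\qquad\text{and}\qquad
CD=\sum d_\sigma\,\chi_{n\gamma+\sigma}\geq_s0.
$$

Let $\nu$ be maximal in $D$. Suppose that $\chi_{\nu+n\gamma}$ occurs in
$\chi_{\nu'}\chi_{n\gamma-\beta}$, where $\chi_{\nu'}$ occurs in $D$. Then
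$\nu\leq\nu'-\beta$, which forces $\nu'=\nu$ and $\beta=0$. So the coefficient of
$\chi_{\nu+n\gamma}$ in $CD$ is $u_0$ times the coefficient of $\chi_\nu$ in $D$. Both
coefficients are therefore positive, which proves the last assertion.

In the ring $\R[\Lambda]^W[P^{-1}]$, write $f\geq_Pg$ if $P^k(f-g)\geq_s0$ for some $k$,
and hence for all larger $k$. The elements $\geq_P0$ are closed under sums and products.
We claim the following.
\begin{quote}
Let $f,g\in\R[\Lambda]^W$ with $g\geq_s0$. Suppose that for each $\chi_\sigma$ occurring
in $f$ there is a $\chi_\tau$ occurring in $g$ with $\sigma\leq\tau$. Then $Kg\geq_Pf$
for all large constants $K$.
\end{quote}
Indeed, the constituents of $\chi_\sigma P^k$ have highest weights $\leq\tau+k\gamma$.
For large $k$, they all occur in $gP^k$ by Corollary~\ref{cor:support}. Fix such a $k$,
and then take $K$ large.

The claim applies when $(f,g)$ is $(C,P^n)$ or $(P^n,C)$, since both characters contain
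$\chi_{n\gamma}$ and have all weights $\leq n\gamma$. It also applies to $(-P^nD,CD)$,
since $CD$ contains $\chi_{\nu+n\gamma}$ for every maximal $\nu$ in $D$. Choose one
constant $K>1$ for all three pairs, and put $c:=C/(KP^n)$. Then
$$
1-K^{-2}\geq_P1-c\geq_P0,\qquad cD\geq_P0,\qquad D\geq_P-K^2cD.
$$
Consequently, for every $k\geq1$,
$$
D=\sum_{j=0}^{k-1}(1-c)^j\,cD+(1-c)^kD
\ \geq_P\ \bigl(1-K^2(1-K^{-2})^k\bigr)\,cD.
$$
The scalar on the right is positive for large $k$. Thus $D\geq_P0$.
\end{proof}

\begin{corollary}
\label{cor:powers}
Let $A$ and $B$ be two products of irreducible characters whose highest weights add up to
the same regular weight. If $A\succeq B$, then $A^N\geq_sB^N$ for all large $N$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:cancel} with $P=A$ and with $P=B$. It gives a $k$ such that
$A^k(A-B)\geq_s0$ and $B^k(A-B)\geq_s0$. For $N\geq2k$, every term in
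$A^N-B^N=\sum_{i+j=N-1}A^iB^j(A-B)$ is then $\geq_s0$.
\end{proof}

\section{Proof of Theorem~\ref{th:key}}
\label{sec:key}

Fix $m:L\otimes V\to V'$. Call a pair $p=(U,U')$ {\it admissible\/} if it satisfies the
hypotheses of Theorem~\ref{th:key}, and put
$$
D_p:=\ch V\cdot\ch U'-\ch V'\cdot\ch U,\qquad \dim p:=\dim U+\dim U'.
$$
We will write $D_p$ as a weighted average of its values at a smaller pair and a larger
pair. This defines a random walk that ends at pairs of submodules, where the inequality
is obvious. The walk is a linear analogue of the evolving sets of Morris and
Peres~\cite{MP}.

Let $x\in\g$ be a root vector of weight $\alpha$. For an $\h$-stable subspace $U$ of a
module, define the $\h$-stable subspaces
$$
U^-:=\{v\in U\mid xv\in U\}\qquad\text{and}\qquad U^+:=U+xU.
$$
For a pair $p=(U,U')$, put $p^\pm:=(U^\pm,(U')^\pm)$.

\begin{lemma}
\label{lem:move}
If $p$ is admissible, then so are $p^+$ and $p^-$, and
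$$
(1+e^\alpha)\,D_p=D_{p^+}+e^\alpha D_{p^-}.
$$
\end{lemma}

\begin{proof}
For $l\in L$ and $v\in U$, we have
$$
x\,m(l\otimes v)=m(xl\otimes v)+m(l\otimes xv).
$$
Hence $m(l\otimes xv)\in U'+xU'$, and $p^+$ is admissible. If $v\in U^-$, then both terms
on the right lie in $U'$. Hence $m(l\otimes v)\in(U')^-$, and $p^-$ is admissible.

The operator $x$ induces an isomorphism $U/U^-\to U^+/U$ that adds $\alpha$ to all
weights. Thus $\ch U^+-\ch U=e^\alpha(\ch U-\ch U^-)$. The same holds for $U'$, and $D_p$
is linear in $(\ch U,\ch U')$.
\end{proof}

Systems of such averaging relations can be solved without subtraction. The next lemma is
the usual elimination of states in an absorbing Markov chain.

\begin{lemma}
\label{lem:elim}
Let $\mathcal T$ be a finite linearly ordered set, let $\mathcal T_0$ be an initial
segment, and let $D_t\in\Z[\Lambda]$ for $t\in\mathcal T$. Assume that $D_t\succeq0$ for
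$t\in\mathcal T_0$. Assume that for each $t\notin\mathcal T_0$ there is a relation
$$
\sum_{s\in\mathcal T}w_{ts}\,(D_t-D_s)=0,\qquad w_{ts}\in\Z_{\geq0}[y_1,\dots,y_r],
$$
in which $w_{ts}$ is a multiplier for some $s<t$. Then $D_t\succeq0$ for all $t$.
\end{lemma}

\begin{proof}
We use induction on $|\mathcal T\setminus\mathcal T_0|$. Let $z\notin\mathcal T_0$ be the
largest element of $\mathcal T$. Then $u:=\sum_{s<z}w_{zs}$ is a multiplier, and
\begin{equation}
\label{eq:elim}
uD_z=\sum_{s<z}w_{zs}D_s.
\end{equation}
For $t\notin\mathcal T_0\cup\{z\}$, multiply the relation at $t$ by $u$ and
substitute~\eqref{eq:elim}. The result is
$$
\sum_{s<z}(u\,w_{ts}+w_{tz}w_{zs})\,(D_t-D_s)=0.
$$
These relations satisfy the hypotheses for $\mathcal T\setminus\{z\}$. By induction,
$D_s\succeq0$ for all $s<z$. Now~\eqref{eq:elim} gives $D_z\succeq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:key}]
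Define the {\it type\/} of an admissible pair $p=(U,U')$ to be $(\ch U,\ch U')$. The set
$\mathcal T$ of types is finite. Both $D_p$ and $\dim p$ depend only on the type $t$ of
$p$, so we may write $D_t$ and $\dim t$.

Let $\mathcal T_0$ be the set of types of admissible pairs of submodules. Since $V$ and
$V'$ are irreducible and $m\neq0$, these pairs are $(0,0)$, $(V,V')$, and $(0,V')$. The
corresponding values of $D_p$ are $0$, $0$, and $\ch V\cdot\ch V'$. So $D_t\succeq0$ for
$t\in\mathcal T_0$.

Call a type {\it closed\/} if some admissible pair of that type is stable under all the
$E_i$. For each $t\notin\mathcal T_0$, we choose an index $i$ and two types $t',t''$ such
that
\begin{equation}
\label{eq:rel}
(D_t-D_{t'})+y_i\,(D_t-D_{t''})=0.
\end{equation}

Suppose first that $t$ is not closed. Take a pair $p$ of type $t$ and a generator $E_i$
that does not preserve it. Apply Lemma~\ref{lem:move} with $x=E_i$, and multiply by
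$y_i$. This gives~\eqref{eq:rel}, where $t'$ is the type of $p^-$ and $t''$ is the type
of $p^+$. Here $\dim t'<\dim t$.

Suppose next that $t$ is closed. Take a pair $p$ of type $t$ that is stable under all the
$E_j$. It is not a pair of submodules, so some $F_i$ does not preserve it.
Lemma~\ref{lem:move} with $x=F_i$ gives~\eqref{eq:rel}, where $t'$ is the type of $p^+$
and $t''$ is the type of $p^-$. Here $\dim t'>\dim t$. The identity
$E_jF_i=F_iE_j+\delta_{ij}H_i$ shows that $p^+$ is stable under all the $E_j$, so $t'$ is
closed.

Now iterate the map $t\mapsto t'$. The dimension strictly decreases until a closed type
is reached. From then on the types stay closed and the dimension strictly increases. So
every type reaches $\mathcal T_0$ after finitely many steps. Order $\mathcal T$ by the
number of steps, breaking ties arbitrarily. Then $\mathcal T_0$ is an initial segment,
and $t'<t$ for all $t\notin\mathcal T_0$. Lemma~\ref{lem:elim} applies to the
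relations~\eqref{eq:rel} and gives $D_t\succeq0$ for all $t$.
\end{proof}

We will need the theorem with an extra tensor factor.

\begin{corollary}
\label{cor:key}
Let $m:L\otimes V\to V'$ be as above, and let $X$ be a $\g$-module. If
$U\subseteq V\otimes X$ and $U'\subseteq V'\otimes X$ are $\h$-stable subspaces with
$(m\otimes1)(L\otimes U)\subseteq U'$, then $\ch V\cdot\ch U'\succeq\ch V'\cdot\ch U$.
\end{corollary}

\begin{proof}
Choose a basis $\xi_1,\dots,\xi_n$ of $X$ consisting of vectors of weights
$\sigma_1,\dots,\sigma_n$. Let $X_j$ be the span of $\xi_1,\dots,\xi_j$. Put
$$
U_j:=\{v\in V\mid v\otimes\xi_j\in U+V\otimes X_{j-1}\},
$$
and define $U'_j\subseteq V'$ in the same way. Each pair $(U_j,U_j')$ is admissible. The
filtration of $U$ by the subspaces $U\cap(V\otimes X_j)$ has quotients $U_j\otimes\xi_j$.
So $\ch U=\sum e^{\sigma_j}\ch U_j$, and likewise for $U'$. The difference of the two
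sides is therefore $\sum e^{\sigma_j}D_{(U_j,U'_j)}\succeq0$.
\end{proof}

\section{Proof of Theorem~\ref{th:main} and generalizations}
\label{sec:proofs}

We first prove Conjecture~\ref{conj:CFS} with $\succeq$ in place of $\geq_s$. In the
following statement, $a$ and $b$ need not be dominant.

\begin{theorem}
\label{th:four}
Let $a$ and $b$ be weights in a common closed Weyl chamber. If $\mu$, $\mu+a$, $\mu+b$,
and $\mu+a+b$ are dominant weights, then
$$
\chi_{\mu+a}\,\chi_{\mu+b}\succeq\chi_\mu\,\chi_{\mu+a+b}.
$$
\end{theorem}

\begin{proof}
Put $\lambda:=\mu+a+b$. By Corollary~\ref{cor:PRV}, there are surjective homomorphisms
\begin{align*}
m&:L_a\otimes V_\mu\to V_{\mu+a}, & q&:V_\mu\otimes L_b\to V_{\mu+b},\\
m'&:L_a\otimes V_{\mu+b}\to V_\lambda, & q'&:V_{\mu+a}\otimes L_b\to V_\lambda.
\end{align*}
For the positive system of the common chamber, $a$ and $b$ are the highest weights of
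$L_a$ and $L_b$. So the weight $a+b$ has multiplicity one in $L_a\otimes L_b$. By
Theorem~\ref{th:PRV}, the module $V_\lambda$ occurs at most once in
$L_a\otimes V_\mu\otimes L_b$. The two surjections $q'\circ(m\otimes1)$ and
$m'\circ(1\otimes q)$ onto $V_\lambda$ are therefore proportional.

It follows that $U:=\ker q$ and $U':=\ker q'$ satisfy
$(m\otimes1)(L_a\otimes U)\subseteq U'$. Corollary~\ref{cor:key} gives
$$
\chi_\mu\,(\chi_{\mu+a}\ch L_b-\chi_\lambda)\succeq
\chi_{\mu+a}\,(\chi_\mu\ch L_b-\chi_{\mu+b}).
$$
The terms with $\ch L_b$ cancel, and the required inequality remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $a:=\lambda'-\mu$ and $b:=\mu'-\mu$. Then $\lambda-\mu=a+b$ and $\lambda'-\mu'=a-b$.
So~\eqref{eq:hyp} says that
$\langle a,\alpha^\vee\rangle\langle b,\alpha^\vee\rangle\geq0$ for all roots $\alpha$.
Any closed chamber that contains $a+b$ then contains both $a$ and $b$. By
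Theorem~\ref{th:four}, we have $D\succeq0$.

Parts (a) and (d) now follow from Theorem~\ref{th:cancel}, and part (b) follows from
Corollary~\ref{cor:powers}. For (c), choose a multiplier $u$ such that $uD$ has
nonnegative coefficients. If $D\neq0$, then both $u$ and $uD$ are positive at $\exp x$.
\end{proof}

Next we compare products of any number of characters. In type $A$, the case where all the
$\mu^{(i)}$ are equal is proved in~\cite[Section~4]{LPP}, with $\geq_s$ and without
powers.

\begin{theorem}
\label{th:major}
Let $\lambda^{(1)},\dots,\lambda^{(n)}$ and $\mu^{(1)},\dots,\mu^{(n)}$ be dominant
weights. Suppose that $\mu^{(i)}=\sum_jd_{ij}\lambda^{(j)}$ for a doubly stochastic
matrix $(d_{ij})$. Then $\prod\chi_{\mu^{(i)}}\succeq\prod\chi_{\lambda^{(i)}}$. If
$\sum\lambda^{(i)}$ is regular, then
$$
\Bigl(\prod_{i=1}^n\chi_{\mu^{(i)}}\Bigr)^N\geq_s
\Bigl(\prod_{i=1}^n\chi_{\lambda^{(i)}}\Bigr)^N
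\qquad\text{for all large }N.
$$
\end{theorem}

\begin{proof}
We first show that if the mean $\bar\nu$ of dominant weights $\nu_1,\dots,\nu_k$ lies in
$\Lambda$, then
\begin{equation}
\label{eq:jensen}
\chi_{\bar\nu}^{\,k}\succeq\chi_{\nu_1}\cdots\chi_{\nu_k}.
\end{equation}

Let $\bar\nu_j$ be the mean of $\nu_1,\dots,\nu_j$, and assume for the moment that all
the $\bar\nu_j$ lie in $\Lambda$. Fix $j\geq2$. Put $\eta:=\bar\nu_{j-1}$ and
$\tau:=\bar\nu_j-\eta$, so that $\nu_j=\eta+j\tau$. The weights $\eta+i\tau$ with
$0\leq i\leq j$ are dominant. Theorem~\ref{th:four}, with $a=\tau$ and $b=i\tau$, gives
$\chi_{\eta+\tau}\,\chi_{\eta+i\tau}\succeq\chi_\eta\,\chi_{\eta+(i+1)\tau}$ for
$1\leq i<j$. Applying these inequalities in turn, we get
$\chi_{\bar\nu_j}^{\,j}\succeq\chi_{\bar\nu_{j-1}}^{\,j-1}\chi_{\nu_j}$. Induction on $j$
gives~\eqref{eq:jensen}.

To remove the assumption, put $\ell:=k!$ and replace each weight $\nu$ by
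$\nu^*:=\ell\nu+(\ell-1)\rho$. This map commutes with taking means, and the partial means
of the $\nu_j^*$ lie in $\Lambda$. Let $\psi$ be the ring homomorphism
$e^\sigma\mapsto e^{\ell\sigma}$. Weyl's character formula gives
$\chi_{\nu^*}=\chi_{(\ell-1)\rho}\,\psi(\chi_\nu)$. So the difference $D$ of the two
sides of~\eqref{eq:jensen} satisfies $\psi(D)\succeq0$. Choose a multiplier $u$ such that
$u\,\psi(D)$ has nonnegative coefficients. The terms of $u$ with exponents in $\ell Q$
add up to $\psi(u')$ for some multiplier $u'$. The exponents of $\psi(D)$ lie in one
coset of $\ell Q$, and the part of $u\,\psi(D)$ in that coset is $\psi(u'D)$. Hence $u'D$
has nonnegative coefficients, and~\eqref{eq:jensen} is proved.

Now put $A:=\prod\chi_{\mu^{(i)}}$ and $B:=\prod\chi_{\lambda^{(i)}}$. The matrices
$(d_{ij})$ that satisfy the hypothesis form a rational polytope. So we may assume that
$d_{ij}=k_{ij}/k$ with integers $k_{ij}$ and $k$. By~\eqref{eq:jensen}, we have
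$\chi_{\mu^{(i)}}^{\,k}\succeq\prod_j\chi_{\lambda^{(j)}}^{\,k_{ij}}$. Multiplying over
$i$ gives $A^k\succeq B^k$, that is,
$$
(A-B)\sum_{i+j=k-1}A^iB^j\succeq0.
$$
Since $\sum\mu^{(i)}=\sum\lambda^{(i)}$, the second factor is a monomial times a
multiplier. Thus $A\succeq B$. The last assertion follows from
Corollary~\ref{cor:powers}.
\end{proof}

In particular, for regular means, the Schur log-concavity property of~\cite{LPP} holds in
every type once the exponents are large enough.

\begin{corollary}
Let $c,d$ be positive integers and let $\lambda,\mu$ be dominant weights such that
$\nu=\frac{c\lambda+d\mu}{c+d}$ is a regular dominant weight. Then, for all large $N$,
$$
\chi_\nu^{\,N(c+d)}\geq_s\chi_\lambda^{\,Nc}\,\chi_\mu^{\,Nd}.
$$
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:major} to $c$ copies of $\lambda$ and $d$ copies of $\mu$, with all
$d_{ij}=\frac1{c+d}$.
\end{proof}

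\end{document}
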